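\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title{A Short Proof of the Isoperimetric Inequality\\ for the Second Eigenvalue of the Robin Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chasman and Langford proved that, at fixed volume, the ball maximizes the second eigenvalue of a Robin plate under tension, for a range of negative Robin parameters. We give a short, self-contained proof of their theorem, in which the equality statement also covers both endpoints of the range. The main observation is that the comparison needed in Weinberger's method follows from concavity of the radial profile together with the third-order boundary condition. No information on zeros of Bessel functions is required, and small and large tensions are treated together.
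\end{abstract}

\section{Introduction}

The problem studied here has its origin in the Robin membrane. Let $\Omega\subset\RR^d$, $d\geq2$, be a bounded $C^\infty$ domain, and let $\Omega^*$ be a ball of the same volume, with radius $R$. Write $\lambda_2(\Omega;\alpha)$ for the second eigenvalue of $-\Delta$ under the boundary condition $\partial u/\partial n+\alpha u=0$. Freitas and Laugesen \cite{FL} obtained the following result.

\begin{thmA}
If $-\frac{d+1}{dR}\leq\alpha\leq0$, then $\lambda_2(\Omega;\alpha)\leq\lambda_2(\Omega^*;\alpha)$, with equality only for balls.
\end{thmA}

The corresponding problem for a plate with tension $\tau>0$ is
\begin{equation}\label{eq:plate}
\begin{cases}
\Delta^2u-\tau\Delta u=\Lambda u&\text{in }\Omega,\\
\frac{\partial^2u}{\partial n^2}=0&\text{on }\partial\Omega,\\
\tau\frac{\partial u}{\partial n}-\frac{\partial\Delta u}{\partial n}-\operatorname{div}_{\partial\Omega}[P_{\partial\Omega}((D^2u)n)]+\alpha u=0&\text{on }\partial\Omega,
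\end{cases}
\end{equation}
where $P_{\partial\Omega}$ is the tangential projection and $\operatorname{div}_{\partial\Omega}$ the tangential divergence. We list its eigenvalues with multiplicity as $\Lambda_1(\Omega;\tau,\alpha)\leq\Lambda_2(\Omega;\tau,\alpha)\leq\cdots$. Our purpose is to give a short proof of the following theorem.

\begin{thm}\label{thm:main}
Let $\tau>0$ and $-\tau/R\leq\alpha\leq0$. Then
\[
\Lambda_2(\Omega;\tau,\alpha)\leq\Lambda_2(\Omega^*;\tau,\alpha),
\]
and equality holds if and only if $\Omega$ is a ball.
\end{thm}

This theorem is due to Chasman and Langford \cite{CL}, who state the equality case for $-\tau/R<\alpha<0$. Its two endpoints contain the inequalities of Chasman \cite{C1} and of Buoso and Provenzano \cite{BP}. To state them, let $\omega_2(\Omega)=\Lambda_2(\Omega;\tau,0)$ be the first positive eigenvalue of the free plate. Let $\sigma_2(\Omega)$ be the first positive eigenvalue of the biharmonic Steklov problem, which is \eqref{eq:plate} with $\Lambda=0$ and with $\sigma=-\alpha$ as the spectral parameter.

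\begin{corollary}\label{cor:ends}
If $\tau>0$ and $\Omega$ is not a ball, then $\omega_2(\Omega)<\omega_2(\Omega^*)$ and $\sigma_2(\Omega)<\sigma_2(\Omega^*)$.
\end{corollary}

These results descend from the free membrane inequality of Szeg\H{o} \cite{S} and Weinberger \cite{W}. Weinberger extends the eigenfunctions $\rho(r)x_k/r$ of the ball to all of space, centers the domain so that they become admissible trial functions, and compares integrals of radial functions over $\Omega$ and $\Omega^*$. Chasman \cite{C1} adapted this method to plates. From her work we take the linear extension of $\rho$, the formulas \eqref{eq:sums} below, and the idea of partial monotonicity, by which one need only compare values inside the ball with values outside. From Freitas and Laugesen \cite{FL} we take the conversion of the boundary integral into a volume integral, and the construction of the center by minimization. Chasman and Langford combined these tools, and theirs is the only earlier proof of Theorem~\ref{thm:main} that we know. Concavity of $\rho$ is also used in \cite{C1,CL}, and alternating series estimates like the one we use to prove it appear in \cite{C2}.

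The hardest step in \cite{CL} is to show that one group of terms in the radial integrand decreases inside the ball. That step relies on bounds for zeros of derivatives of Bessel functions, two-sided eigenvalue estimates, and a division into two parameter regimes, one of which leads to a quartic polynomial with coefficients depending on $d$ and $\alpha$. We bypass this step by comparing the whole integrand with its value on the boundary of the ball. After two squares are bounded below by their tangent lines, what remains is exactly the expression in the third-order boundary condition, and concavity determines its sign.

Two further changes shorten the argument. We locate the relevant mode of the ball by energy estimates, in place of boundary determinants and continuation in $\alpha$. We also center $\Omega$ with respect to a combination of volume and surface measure, so that the constant function can replace the first eigenfunction of $\Omega$. (A trial space spanned by a constant and a coordinate function was used for the membrane at $\alpha=-1/R$ by Trani \cite{T}.) The proof uses none of the results just described, only standard facts about Sobolev spaces, elliptic equations and spherical harmonics.

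Section 2 sets up the variational problem. Section 3 treats the unit ball, and Section 4 constructs the trial functions. Partial monotonicity is proved in Section 5, and the theorem and its corollary in Section 6.

\section{The Rayleigh Quotient and the Spectrum}

Problem \eqref{eq:plate} is the eigenvalue problem on $H^2(\Omega)$ associated with the form and quotient
\[
\EE(u,\phi)=\int_\Omega\Big(\sum_{i,j}u_{x_ix_j}\phi_{x_ix_j}+\tau Du\cdot D\phi\Big)dx+\alpha\int_{\partial\Omega}u\phi\,dS,
\qquad Q[u]=\frac{\EE(u,u)}{\int_\Omega u^2\,dx}.
\]
Since $\tau>0$, the trace inequality $\int_{\partial\Omega}u^2\leq\varepsilon\int_\Omega|Du|^2+C_\varepsilon\int_\Omega u^2$ shows that $\EE(u,u)+C\int_\Omega u^2$ is equivalent to $\|u\|_{H^2}^2$ for large $C$. By Rellich's theorem the spectrum is discrete, and
\begin{equation}\label{eq:minmax}
\Lambda_2(\Omega;\tau,\alpha)=\min_{\substack{E\subset H^2(\Omega)\\ \dim E=2}}\ \max_{0\neq u\in E}Q[u].
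\end{equation}
Eigenfunctions are smooth in $\Omega$ by interior regularity.

A change of variable gives $\Lambda_2(\Omega;\tau,\alpha)=R^{-4}\Lambda_2(R^{-1}\Omega;R^2\tau,R^3\alpha)$. It therefore suffices to prove Theorem~\ref{thm:main} when $\Omega^*$ is the unit ball $\BB$. From now on we fix
\[
\tau>0,\qquad -\tau\leq\alpha\leq0,
\]
and omit these parameters from the notation for eigenvalues.

Write $r=|x|$ and $\theta=x/r$. Given a function $\rho(r)$, put
\[
f(r)=\rho(r)/r,\qquad u_k(x)=\rho(r)\theta_k=f(r)x_k,\qquad k=1,\dots,d.
\]
Then
\begin{equation}\label{eq:sums}
\sum_ku_k^2=\rho^2,\qquad
\sum_k|Du_k|^2=(\rho')^2+(d-1)f^2,\qquad
\sum_k|D^2u_k|^2=(\rho'')^2+3(d-1)(f')^2.
\end{equation}
Indeed, the sums are rotation invariant, and
\[
\partial_iu_k=f\delta_{ik}+rf'\theta_i\theta_k,\qquad
\partial_i\partial_ju_k=f'(\delta_{ij}\theta_k+\delta_{ik}\theta_j+\delta_{jk}\theta_i)+(rf''-f')\theta_i\theta_j\theta_k.
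\]
At $\theta=e_1$ the first array is diagonal, with entries $\rho',f,\dots,f$. The second has one entry $2f'+rf''=\rho''$, has $3(d-1)$ entries $f'$, and is otherwise zero.

\section{A Low Mode of the Unit Ball}

\begin{lem}\label{lem:ball}
The unit ball has an eigenvalue $\mu\leq\Lambda_2(\BB)$ with eigenfunctions of the form $u_k=\rho(r)\theta_k$, $k=1,\dots,d$. If $\alpha>-\tau$, then $0<\mu\leq(d+2)\tau$. If $\alpha=-\tau$, then $\mu=\Lambda_2(\BB)=0$ and we may take $\rho(r)=r$.
\end{lem}

\begin{proof}
By the divergence theorem,
\begin{equation}\label{eq:linear}
\EE(x_k,\phi)=(\tau+\alpha)\int_{\partial\BB}x_k\phi\,dS,\qquad\phi\in H^2(\BB).
\end{equation}
Since $\int_{\partial\BB}x_k^2\,dS=(d+2)\int_\BB x_k^2\,dx$, taking $E=\operatorname{span}\{x_1,x_2\}$ in \eqref{eq:minmax} gives
\begin{equation}\label{eq:upper}
\Lambda_2(\BB)\leq(d+2)(\tau+\alpha)\leq2d(\tau+\alpha).
\end{equation}

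Variables separate in the usual way. Each eigenspace is a finite-dimensional representation of $O(d)$, and by Schur's lemma each of its irreducible summands has the form $\{g(r)Y(\theta)\}$, where $g$ is fixed and $Y$ runs over the spherical harmonics of some degree $\ell$. Choose orthogonal eigenfunctions $v_1,v_2$ for $\Lambda_1(\BB),\Lambda_2(\BB)$, each lying in such a summand.

We claim that $v_1$ and $v_2$ are not both radial. If they were, some nonzero linear combination $v$ would vanish on $\partial\BB$, giving $\Lambda_2(\BB)\geq Q[v]\geq\tau\lambda_D$, where $\lambda_D$ is the first Dirichlet eigenvalue of $-\Delta$ on $\BB$. If $\psi>0$ is the first Dirichlet eigenfunction, Green's formula gives $\lambda_D\int_\BB(1-r^2)\psi=2d\int_\BB\psi$. Thus $\lambda_D>2d$, which contradicts \eqref{eq:upper}.

Hence one of $v_1,v_2$ is $v=g(r)Y(\theta)$ with $\ell\geq1$, and so $g(0)=0$. Let $\mu\leq\Lambda_2(\BB)$ be its eigenvalue, and normalize $\int_{\partial\BB}Y^2\,dS=1$. Then
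\[
\int_\BB|Dv|^2\,dx=\int_0^1\Big((g')^2+\ell(\ell+d-2)\frac{g^2}{r^2}\Big)r^{d-1}\,dr>\ell(\ell+d-2)\int_\BB v^2\,dx.
\]
Using $2gg'/r\leq(g')^2+g^2/r^2$ and $\ell(\ell+d-2)\geq d-1$, we also have
\[
\int_{\partial\BB}v^2\,dS=\int_0^1(r^{d-2}g^2)'\,dr\leq\int_0^1\Big((g')^2+(d-1)\frac{g^2}{r^2}\Big)r^{d-1}\,dr\leq\int_\BB|Dv|^2\,dx.
\]
Consequently $\EE(v,v)\geq(\tau+\alpha)\int_\BB|Dv|^2\,dx$.

If $\alpha>-\tau$, it follows that $\mu>\ell(\ell+d-2)(\tau+\alpha)>0$. Then \eqref{eq:upper} forces $\ell=1$ and $\mu\leq(d+2)\tau$, and we take $\rho=g$. If $\alpha=-\tau$, it follows that $0\leq\mu\leq\Lambda_2(\BB)\leq0$, and the $x_k$ are eigenfunctions with eigenvalue $0$ by \eqref{eq:linear}.
\end{proof}

We fix this $\mu$ for the rest of the paper. Note that
\begin{equation}\label{eq:signs}
\mu\geq0,\qquad\alpha\leq0,\qquad(\mu,\alpha)\neq(0,0).
\end{equation}

\section{The Trial Functions}

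The next lemma contains all that we need to know about the shape of the profile.

\begin{lem}\label{lem:profile}
After multiplication by a nonzero constant, $\rho$ extends to a concave $C^2$ function on $[0,\infty)$ such that $u_k\in C^2(\RR^d)$, $\rho(0)=0$, and
\[
\rho(r)=1+p(r-1)\qquad\text{for }r\geq1.
\]
The slope $p$ satisfies $0<p\leq1$ and
\begin{equation}\label{eq:key}
\tau p+\alpha\geq3(d-1)(1-p).
\end{equation}
\end{lem}

\begin{proof}
When $\alpha=-\tau$, take $\rho(r)=r$ and $p=1$. Assume now that $\alpha>-\tau$.

\smallskip
\noindent\emph{Series expansion.} Choose $a,b>0$ with $b^2-a^2=\tau$ and $a^2b^2=\mu$. Then $a^2<\mu/\tau\leq d+2$, and the differential equation reads $(\Delta+a^2)(\Delta-b^2)u_1=0$. The identity
\[
(a^2+b^2)u_1=(\Delta+a^2)u_1-(\Delta-b^2)u_1
\]
expresses $u_1$ as the sum of two smooth solutions of $\Delta w=\lambda w$, one with $\lambda=b^2$ and one with $\lambda=-a^2$. Each has the form $w=h(r)x_1$, where $h$ is bounded near $0$ and $h''+(d+1)h'/r=\lambda h$. The exponents of this equation at the origin are $0$ and $-d$, so $h$ is a multiple of its power series solution. Therefore, for some constants $A,B$ not both zero,
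\[
\rho(r)=\sum_{m\geq0}c_m\big(A(-a^2)^m+Bb^{2m}\big)r^{2m+1},\qquad c_0=1,\quad c_m=\frac{c_{m-1}}{2m(2m+d)}.
\]
In particular, $\rho(0)=0$ and the $u_k$ are smooth on $\overline{\BB}$.

\smallskip
\noindent\emph{Boundary conditions.} Let $\eta\in C^\infty[0,1]$ vanish near $0$. Test the weak equation for $u_k$ with $\eta(r)\theta_k$ and sum over $k$. The polarized form of \eqref{eq:sums} yields
\[
\int_0^1\Big(\rho''\eta''+3(d-1)f'\,(\eta/r)'+\tau\rho'\eta'+\tau(d-1)\frac{\rho\eta}{r^2}-\mu\rho\eta\Big)r^{d-1}\,dr+\alpha\rho(1)\eta(1)=0.
\]
After integration by parts, the coefficients of $\eta'(1)$ and $\eta(1)$ must vanish. Since $f'(1)=\rho'(1)-\rho(1)$, this gives
\begin{equation}\label{eq:bc}
\rho''(1)=0,\qquad\tau\rho'(1)+\alpha\rho(1)=\rho'''(1)+3(d-1)\big(\rho(1)-\rho'(1)\big).
\end{equation}

\smallskip
\noindent\emph{Concavity.} Put $s_m=(2m+3)(2m+2)c_{m+1}$ and $S(z)=\sum_{m\geq0}s_mz^m$, so that
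\begin{equation}\label{eq:second}
\frac{\rho''(r)}{r}=Bb^2S(b^2r^2)-Aa^2S(-a^2r^2).
\end{equation}
For $m\geq1$,
\[
\frac{ms_m}{s_{m-1}}=\frac{2m+3}{(4m+2)(2m+2+d)}<\frac1{d+2}.
\]
Thus for $-(d+2)\leq z<0$ the series for $S(z)$ and $S'(z)$ both alternate, with a positive first term and terms of strictly decreasing size. Their coefficients are positive, so we conclude that $S>0$ and $S'>0$ on all of $[-(d+2),\infty)$.

The condition $\rho''(1)=0$ now shows that $A$ and $B$ are nonzero and of the same sign, which we may take to be positive. Then the right side of \eqref{eq:second} is strictly increasing on $(0,1]$ and vanishes at $r=1$. Hence
\[
\rho''<0\ \text{ on }(0,1),\qquad\rho'''(1)\geq0.
\]

\smallskip
\noindent\emph{Normalization.} The number $\delta=\rho(1)-\rho'(1)=-\int_0^1r\rho''\,dr$ is positive. By \eqref{eq:bc},
\[
(\tau+\alpha)\rho'(1)=\rho'''(1)+\big(3(d-1)-\alpha\big)\delta>0,
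\]
so $0<\rho'(1)<\rho(1)$. Normalize $\rho(1)=1$, put $p=\rho'(1)$, and extend $\rho$ linearly beyond $r=1$. The extension is concave, and it is $C^2$ because $\rho''(1)=0$. Finally, \eqref{eq:key} follows from \eqref{eq:bc} and $\rho'''(1)\geq0$.
\end{proof}

From here on, $\rho$, $f$ and $u_k$ denote the extended functions. By concavity, $\rho'\geq p>0$ everywhere, and $f$ is positive and nonincreasing with $f(1)=1$.

\section{Partial Monotonicity}

The radial integrand that arises from our trial functions is
\[
H(r)=(\rho'')^2+3(d-1)(f')^2+\tau(\rho')^2+2\alpha\rho\rho'+(d-1)(\tau+\alpha r)f^2-\mu\rho^2.
\]

\begin{lem}\label{lem:mono}
We have $H(r)\geq H(1)$ for $0<r\leq1$, and $H(r)<H(1)$ for $r>1$.
\end{lem}

\begin{proof}
Note first that
\[
H(1)=3(d-1)(1-p)^2+\tau p^2+2\alpha p+(d-1)(\tau+\alpha)-\mu.
\]

Let $0<r\leq1$ and write $\rho'(r)=p+t$, where $t\geq0$. Here $0\leq\rho\leq1\leq f$, and
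\[
|f'|=\frac{|f-\rho'|}{r}\geq1-p-t.
\]
Applying the tangent line inequality $y^2\geq y_0^2+2y_0(y-y_0)$ to $y=|f'|$ at $y_0=1-p\geq0$, and to $y=\rho'$ at $y_0=p$, we obtain
\begin{align*}
(f')^2&\geq(1-p)^2-2(1-p)t,\\
\tau(\rho')^2+2\alpha\rho\rho'&\geq\tau(\rho')^2+2\alpha\rho'\geq\tau p^2+2\alpha p+2(\tau p+\alpha)t.
\end{align*}
The other terms satisfy $(\rho'')^2\geq0$, $(\tau+\alpha r)f^2\geq\tau+\alpha$ and $-\mu\rho^2\geq-\mu$. Adding, and using \eqref{eq:key},
\[
H(r)-H(1)\geq2t\big(\tau p+\alpha-3(d-1)(1-p)\big)\geq0.
\]

Now let $r>1$. Here $\rho''=0$, $\rho'=p$, $|f'|=(1-p)/r^2\leq1-p$, and $0<f\leq1<\rho$. Hence
\[
(\tau+\alpha r)f^2\leq(\tau+\alpha)f^2\leq\tau+\alpha,\qquad 2\alpha\rho p-\mu\rho^2<2\alpha p-\mu,
\]
the strict inequality coming from \eqref{eq:signs} and $p>0$. Therefore $H(r)<H(1)$.
\end{proof}

\section{Proof of the Theorem and Its Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
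Equality is clear for balls. Suppose that $|\Omega|=|\BB|$ and that $\Omega$ is not a ball. Define
\[
q(u,\phi)=\EE(u,\phi)-\mu\int_\Omega u\phi\,dx.
\]
We will find a two-dimensional subspace of $H^2(\Omega)$ on which $q$ is negative definite. By \eqref{eq:minmax} and Lemma~\ref{lem:ball}, this gives $\Lambda_2(\Omega)<\mu\leq\Lambda_2(\BB)$, as required.

Let $\nu$ be the measure $\mu\,dx|_\Omega-\alpha\,dS|_{\partial\Omega}$, which is nonnegative and nonzero by \eqref{eq:signs}. Then
\[
q(1,\phi)=-\int\phi\,d\nu,\qquad\text{and in particular}\qquad q(1,1)<0.
\]
The function $G(x)=\int_0^{|x|}\rho(s)\,ds$ is $C^1$, has gradient $U=(u_1,\dots,u_d)$, and tends to infinity as $|x|\to\infty$. So $y\mapsto\int G(x-y)\,d\nu(x)$ attains a minimum, and at a minimum point $\int U(x-y)\,d\nu(x)=0$. Translating $\Omega$, we may assume that this point is the origin. Thus
\begin{equation}\label{eq:center}
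q(1,u_k)=0,\qquad k=1,\dots,d.
\end{equation}

The vector field $\rho U=f^2|x|x$ is $C^1$ and has length $\rho^2$. By the divergence theorem,
\[
\int_{\partial\Omega}\rho^2\,dS\geq\int_{\partial\Omega}\rho U\cdot n\,dS=\int_\Omega\big(2\rho\rho'+(d-1)rf^2\big)\,dx.
\]
Since $\alpha\leq0$, this and \eqref{eq:sums} give
\begin{equation}\label{eq:sumq}
\sum_kq(u_k,u_k)\leq\int_\Omega H\,dx.
\end{equation}
With $\BB$ in place of $\Omega$ the same computation is an equality, and its left side vanishes because the $u_k$ are eigenfunctions with eigenvalue $\mu$. Hence $\int_\BB H\,dx=0$.

The sets $\Omega\setminus\BB$ and $\BB\setminus\Omega$ have the same measure. This measure is positive, for otherwise the smooth domains $\Omega$ and $\BB$ would have the same closure and so would coincide. By Lemma~\ref{lem:mono},
\[
\int_\Omega H\,dx=\int_\Omega H\,dx-\int_\BB H\,dx
=\int_{\Omega\setminus\BB}\big(H-H(1)\big)\,dx-\int_{\BB\setminus\Omega}\big(H-H(1)\big)\,dx<0.
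\]
It follows from \eqref{eq:sumq} that $q(u_k,u_k)<0$ for some $k$. Together with $q(1,1)<0$ and \eqref{eq:center}, this shows that $1$ and $u_k$ are linearly independent and that $q$ is negative definite on their span.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
The first inequality is the case $\alpha=0$ of Theorem~\ref{thm:main}. For the second, the min-max principle shows that the conditions $\sigma_2(\Omega)<\sigma$ and $\Lambda_2(\Omega;\tau,-\sigma)<0$ are equivalent: each says that $\EE$, with $\alpha=-\sigma$, is negative definite on some two-dimensional subspace. Theorem~\ref{thm:main}, Lemma~\ref{lem:ball} and scaling give
\[
\Lambda_2(\Omega;\tau,-\tau/R)<\Lambda_2(\Omega^*;\tau,-\tau/R)=0.
\]
Hence $\sigma_2(\Omega)<\tau/R\leq\sigma_2(\Omega^*)$.
\end{proof}

\end{document}
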